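\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\diam}{{\rm diam}\,}
\newcommand{\oX}{\overline{X}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\begin{document}
\title[Twisted closed 1-forms and covering spaces]{Twisted closed 1-forms and finiteness properties of covering spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Farber, Geoghegan and Sch\"utz showed that the finiteness properties of an abelian covering of a finite CW-complex are decided by Sigma invariants defined with closed 1-forms. We extend their theorem to every regular covering whose deck group is quasi-isometric to a connected Lie group, and in particular to all virtually polycyclic coverings. The sphere of closed 1-forms is replaced by a finite union of spheres of twisted closed 1-forms. For lattices in triangulable groups no smaller closed set of forms will do. We also determine the deck groups for which untwisted forms suffice, among finitely presented groups which are elementary amenable or non-amenable.
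\end{abstract}

\maketitle

\section*{Introduction}
The invariants of Bieri, Neumann, Strebel and Renz \cite{binest,bieren} decide the finiteness properties of a normal subgroup with abelian quotient, one direction of the quotient at a time. Farber, Geoghegan and Sch\"utz \cite{fgs} carried this over to a finite connected CW-complex $X$. A non-zero class in $H^1(X;\R)$, represented by a closed 1-form, belongs to their invariant $\Sigma^k(X)$ if the $k$-skeleton can be moved by a cellular homotopy along each track of which the form has positive integral. Say that a space has \emph{finite $k$-type} if it is homotopy equivalent to a CW-complex with finite $k$-skeleton. The main theorem of \cite{fgs} states that a regular covering $\oX\to X$ with abelian deck group $Q$ has finite $k$-type if and only if $\Sigma^k(X)$ contains the sphere $S(X,\oX)$ of classes which vanish on $\oX$.

There are two earlier approaches to non-abelian $Q$, both in the setting of groups. Bieri and Geoghegan \cite{biegeo} treat quotients acting geometrically on a proper CAT(0) space, with horoballs in the role of half-spaces. A virtually polycyclic group has such an action only if it is virtually abelian. Klinge \cite{klinge} treats nilpotent quotients for $k=1$, with partial orders in the role of characters, and asks about higher degrees and larger classes of quotients. Related Novikov rings for nilpotent quotients are used by Fisher and Klinge \cite{fiskli} to study the cohomological dimension of the kernel.

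We allow $Q$ to be any group quasi-isometric to a connected Lie group. This includes all virtually polycyclic groups and all cocompact lattices in connected Lie groups. Such a $Q$ is quasi-isometric to a triangulable Lie group $L$, and a quasi-isometry extends to a \emph{height function} $h:\oX\to L$. Let $S(L)$ be the set of non-zero left-invariant 1-forms $\omega$ on $L$, up to positive multiples, which satisfy
\[
d\omega+\theta\wedge\omega=0
\]
for some closed left-invariant 1-form $\theta$. It is a finite union of spheres. Such a form belongs to $\Sigma^k(\oX,h)$ if the $k$-skeleton of $\oX$ can be moved into itself by a bounded homotopy along whose tracks the twisted integral of $\omega$ is uniformly positive.

\begin{theorem*}
Let $\oX\to X$ be a regular covering of a finite connected CW-complex whose deck group is quasi-isometric to a connected Lie group, and let $h:\oX\to L$ be a height function. For $k\geq1$ the following are equivalent.
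\begin{enumerate}
\item $\oX$ has finite $k$-type.
\item $\Sigma^k(\oX,h)=S(L)$.
\end{enumerate}
If $k\geq\dim X$, they hold if and only if $\oX$ is finitely dominated.
\end{theorem*}

This is proved in Section \ref{cover}. If $Q$ is a lattice in $L$, the forms and the homotopies descend to $X$ (Theorem \ref{lattice}). If moreover $L$ is nilpotent, all the forms are closed, and (2) becomes $S(X,\oX)\subset\Sigma^k(X)$. In particular the theorem of \cite{fgs} is the case $L=\R^n$. For a lattice in Sol the set $S(L)$ consists of two circles, and $S(X,\oX)$ is only the pair of points where they meet.

The last two sections concern sharpness. For a lattice in $L$ the set $S(L)$ cannot be replaced by a proper closed subset (Theorem \ref{sharp}). Among finitely presented elementary amenable deck groups, a criterion of this form cannot go beyond the virtually polycyclic ones (Proposition \ref{range}). Finally, let $Q$ be finitely presented and either elementary amenable or non-amenable. Then the untwisted criterion of \cite{fgs} is valid for $Q$ exactly when $Q$ is finite-by-nilpotent (Theorem \ref{untwisted}). We have not been able to decide this last question for amenable groups which are not elementary amenable.

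The main theorem is deduced from a statement about complexes over $L$ which involves no deck group, Theorem \ref{bounded}. It can be seen as a topological counterpart of Lawson's theorem \cite{lawson} that the maximal subsemigroups with interior of a simply connected solvable Lie group are half-spaces bounded by subgroups. The idea of extending the Bieri-Neumann-Strebel condition to affine actions on the line is due to Meigniez \cite{meigni}.

\section{Twisted closed 1-forms on triangulable groups}\label{forms}
A simply connected solvable Lie group $L$ is \emph{triangulable} if the adjoint representation of its Lie algebra has only real eigenvalues. Every connected Lie group is quasi-isometric to a triangulable one \cite[Lm.6.7]{cornul}. The same then holds for a virtually polycyclic group, since a subgroup of finite index is a cocompact lattice in a connected solvable Lie group \cite[Ch.III, IV]{raghun}.

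Let $L$ be triangulable, with the distance $d$ of a left-invariant Riemannian metric. It is contractible, and the subgroups
\[
A_0=L,\qquad A_1=[L,L],\qquad A_{i+1}=[A_1,A_i]\quad(i\geq1)
\]
are closed, connected, normal and eventually trivial. Each $L/A_i$ is contractible and each $A_i/A_{i+1}$ is a real vector space. We write $[u,w]=uwu^{-1}w^{-1}$.

\begin{definition}
A left-invariant 1-form $\omega$ on $L$ is \emph{twisted closed} if $d\omega+\theta\wedge\omega=0$ for a closed left-invariant 1-form $\theta$. The space of non-zero twisted closed forms modulo positive scalars is denoted by $S(L)$.
\end{definition}

If $\omega$ is closed we take $\theta=0$. Otherwise $\theta$ is unique, because two choices differ by a closed multiple of $\omega$. Let $\lambda:L\to\R_+$ be the homomorphism with $d\log\lambda=\theta$. Then $\lambda\omega$ is closed, so $\lambda\omega=d\xi$ for a unique function $\xi=\xi_\omega$ with $\xi(1)=0$. Left-invariance gives
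\begin{equation}\label{cocycle}
\xi(gg')=\xi(g)+\lambda(g)\xi(g'),
\end{equation}
which says that $g\cdot c=\lambda(g)c+\xi(g)$ is an action of $L$ on $\R$. Conversely, a non-zero smooth solution of (\ref{cocycle}) defines a twisted closed form $\lambda^{-1}d\xi$.

The restriction of $\xi$ to $A_1$ is a homomorphism, and it vanishes exactly when $\omega$ is closed. Hence $\xi$ always restricts to a non-zero homomorphism on $\ker\lambda$. Also $\xi(gag^{-1})=\lambda(g)\xi(a)$ for $a\in A_1$. So for non-closed $\omega$ the character $\lambda$ is a weight of $L$ on $A_1/A_2$. Thus only finitely many $\theta$ occur, and $S(L)$ is a finite union of spheres.

\begin{example}\label{exforms}
If $L$ is nilpotent, all weights are trivial and every twisted closed form is closed. If $L=\R^2\rtimes\R$ is the group Sol, with left-invariant forms $e^{-t}dx$, $e^tdy$, $dt$, then $S(L)$ is the union of the unit circles in the planes $\langle dt,e^{-t}dx\rangle$ and $\langle dt,e^tdy\rangle$.
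\end{example}

Given a map $h:Z\to L$ and a path $\gamma$ in $Z$ from $x$ to $x'$, the \emph{twisted integral} is
\[
\int_\gamma\omega=\xi_\omega\big(h(x)^{-1}h(x')\big).
\]
If $\sigma=h\gamma$ is smooth, it equals $\int_0^1\exp\big(\int_0^t\theta(\dot\sigma)\big)\,\omega(\dot\sigma(t))\,dt$. For closed $\omega$ it is the usual integral.

\section{Sigma invariants of complexes over a Lie group}\label{sigma}
Fix $k\geq1$. Let $Z$ be a non-empty CW-complex with $k$-skeleton $P$, and let $h:Z\to L$ be continuous. The \emph{size} of a path in $Z$ is the diameter of its image under $h$.

\begin{definition}\label{over}
We call $(Z,h)$ a \emph{complex over $L$} if there is $\kappa\geq0$ with the following property. Every map $P\to Z$ homotopic to the inclusion can be homotoped into $P$ with tracks of size at most $\kappa$. We refer to this operation as \emph{compression}.
\end{definition}

\begin{lemma}\label{approx}
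Let $\oX\to X$ be a regular covering of a finite connected CW-complex with group $Q$. Assume that $h:\oX\to L$ satisfies
\begin{equation}\label{osc}
\sup_{q\in Q}\diam h(qK)<\infty\quad\mbox{for every compact }K\subset\oX.
\end{equation}
Then $(\oX,h)$ is a complex over $L$, and equivariant maps can be compressed equivariantly.
\end{lemma}

\begin{proof}
Choose a finite simplicial complex $X'$ and mutually inverse cellular homotopy equivalences between $X$ and $X'$. They lift to equivariant maps $\mu:\oX\to\oX'$ and $\nu:\oX'\to\oX$ with $\nu\mu$ equivariantly homotopic to the identity. Given $\alpha:P\to\oX$, pull back the open stars of the vertices by $\mu\alpha$. As $P$ has covering dimension at most $k$, this cover has a shrinking of multiplicity at most $k+1$. A subordinate partition of unity defines a map $\beta$ into the $k$-skeleton of $\oX'$ such that $\beta(x)$ lies in the smallest simplex containing $\mu\alpha(x)$. Now $\alpha\simeq\nu\mu\alpha\simeq\nu\beta$, and every track lies in a translate of one compact set, which does not depend on $\alpha$. If $\alpha$ is equivariant, choose the partition of unity on $X^{(k)}$.
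\end{proof}

A \emph{deformation} is a map $\phi:P\to P$ together with a homotopy $P\times[0,1]\to Z$ from the inclusion to $\phi$. It is \emph{bounded} if the sizes of its tracks are bounded. Deformations can be composed: the track of $x$ under $\psi\phi$ is its track under $\phi$, followed by the track of $\phi x$ under $\psi$. The elements $\delta_\phi(x)=h(x)^{-1}h(\phi x)$ are the \emph{displacements} of $\phi$. They satisfy
\begin{equation}\label{displ}
\delta_{\psi\phi}(x)=\delta_\phi(x)\,\delta_\psi(\phi x),
\end{equation}
and for bounded $\phi$ they lie in a compact subset of $L$.

\begin{definition}
A form $\omega\in S(L)$ belongs to $\Sigma^k(Z,h)$ if there are $\varepsilon>0$ and a bounded deformation $\phi$ such that the track $\gamma_x$ of every $x\in P$ satisfies
\[
\int_{\gamma_x}\omega=\xi_\omega(\delta_\phi(x))\geq\varepsilon.
\]
\end{definition}

\begin{theorem}\label{bounded}
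For a complex $(Z,h)$ over a triangulable group $L$ the following are equivalent.
\begin{enumerate}
\item $\Sigma^k(Z,h)=S(L)$.
\item There are $R\geq0$, a non-decreasing function $\rho$, and for each $y\in L$ a deformation $r_y$, such that for all $x\in P$ we have $d(h(r_yx),y)\leq R$ and the track of $x$ has size at most $\rho(d(h(x),y))$.
\item There is a compact set $B\subset L$ such that for every $s\in L$ some bounded deformation has all its displacements in $sB$.
\end{enumerate}
\end{theorem}

The implication (1) $\Longrightarrow$ (2) is the subject of Section \ref{move}. We prove the other two here.

\begin{proof}[Proof of {\rm (2) $\Longrightarrow$ (3) $\Longrightarrow$ (1)}]
Assume (2) and let $s\in L$. Cover $P$ by open sets on which $x\mapsto h(x)s$ varies by at most $1$. Since $\dim P\leq k$, we can refine this to a cover $\mathcal U_1\cup\ldots\cup\mathcal U_{k+1}$ in which each $\mathcal U_j$ consists of disjoint open sets (Ostrand's theorem, see \cite{engelk}). Choose continuous $\tau_j:P\to[0,1]$ with support in $\bigcup\mathcal U_j$ and $\max_j\tau_j=1$. For each set $U$ of the cover pick $y_U\in h(U)s$, and let $H^U$ be the homotopy of $r_{y_U}$.

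Let $\alpha_0$ be the inclusion. Given $\alpha_{j-1}$, homotope it to the map which is $H^U(\alpha_{j-1}x,\tau_j(x))$ for $x\in U\in\mathcal U_j$ and $\alpha_{j-1}x$ elsewhere. Compress the result to get a deformation $\alpha_j$. Put $D_j(x)=d(h(\alpha_jx),h(x)s)$ and $\Phi(D)=D+\rho(D+1)+\kappa$. During step $j$ the track of $x$ stays within $\Phi(D_{j-1}(x))$ of $h(x)s$. As $D_0=d(1,s)$, the deformation $\alpha_{k+1}$ is bounded. For each $x$ there is a $j$ with $\tau_j(x)=1$, and then $D_j(x)\leq R+1+\kappa$. Hence $D_{k+1}\leq\Phi^k(R+1+\kappa)$. This bound is independent of $s$, which gives (3).

Assume (3) and let $\omega\in S(L)$. For $s\in\ker\lambda$ we have $\xi(sb)=\xi(s)+\xi(b)$. Since $\xi$ is a non-zero homomorphism on $\ker\lambda$, we can choose $s$ with $\xi\geq1$ on $sB$. This gives (1).
\end{proof}

\section{Movability along normal subgroups}\label{move}
Throughout this section we assume $\Sigma^k(Z,h)=S(L)$. Replace $Z$ by $L\times Z$, where $L$ has the discrete topology, and $h$ by $(y,x)\mapsto yh(x)$. The result is again a complex over $L$ satisfying the assumption. We have gained that $L$ acts on $Z$ by cellular automorphisms and that $h$ is equivariant. If $\phi$ is a deformation, so is $y\phi y^{-1}$, and it has the same set of displacements.

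For a closed normal subgroup $A$ put
\[
Z_D(A)=\{x\in Z\,|\,d(h(x),A)\leq D\},\qquad P_D(A)=P\cap Z_D(A).
\]
A deformation is \emph{bounded near $A$} if for each $D$ the tracks of the points of $P_D(A)$ have bounded size. This property is preserved by composition. It is also preserved by conjugation, because $yZ_D(A)\subset Z_{D+d(1,y)}(A)$ by normality.

\begin{definition}
The subgroup $A$ is \emph{absorbing} if there is a deformation $r$, bounded near $A$, with $r(P)\subset P_R(A)$ for some $R$.
\end{definition}

We show by induction that every $A_i$ is absorbing. For $A_0=L$ take $r$ to be the identity. Now let $A=A_i$ be absorbing, fix $r$ and $R$, and put
\[
A'=A_{i+1},\qquad V=A/A',\qquad Y=P_R(A).
\]
Denote the image of $a\in A$ in $V$ by $\bar a$, and the action of $y\in L$ on $V$ by $y_*$. We regard elements of $V^*$ also as homomorphisms $A\to\R$. Give $V$ any inner product.

Since $L\to L/A$ has a continuous section, there is a continuous $v:L\to V$ with $v(ag)=\bar a+v(g)$ for $a\in A$. For $i=0$ we take the projection. Put $f=vh:Z\to V$. An element within $D$ of $A$ has the form $ab$ with $a\in A$ and $d(1,b)\leq D$. This gives the following facts.
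\begin{enumerate}
\item[(F1)] If $x\in Z_D(A)$ and $d(h(x),h(x'))\leq D$, then $|f(x)-f(x')|$ is bounded in terms of $D$.
\item[(F2)] For fixed $y\in L$, the difference $f(yx)-y_*f(x)$ is bounded on $Z_D(A)$.
\item[(F3)] A subset of $Z_D(A)$ lies in some $Z_{D'}(A')$ if and only if $f$ is bounded on it.
\end{enumerate}

Call a deformation $\phi$ \emph{admissible} if it is bounded near $A$ and $\phi(Y)\subset Y$. By (F1), $f\phi-f$ is then bounded on $Y$. Define
\[
\Sigma_V=\Big\{\chi\in V^*\,\Big|\,\inf_{x\in Y}\chi\big(f(\phi x)-f(x)\big)>0\mbox{ for some admissible }\phi\Big\}.
\]
This is an open cone in $V^*-\{0\}$. We shall prove that it is all of $V^*-\{0\}$, and that this makes $A'$ absorbing. The second point comes first. It rests on applying a deformation a variable number of times.

\begin{lemma}\label{power}
For every admissible $\phi$ there is a constant $C$ with the following property. Let $\alpha$ be admissible and $\tau:P\to[0,\infty)$ continuous. Then there is a deformation $\beta$ with $\beta(P)\subset Y$ and
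\[
|f(\beta x)-f(\phi^{\lfloor\tau(x)\rfloor}\alpha x)|\leq C\quad\mbox{whenever }\alpha x\in Y.
\]
Its tracks have bounded size on every subset of a $P_D(A)$ on which $\tau$ is bounded.
\end{lemma}

\begin{proof}
Extend the homotopy $H$ of $\phi$ to all non-negative times by $H_{n+t}=H_t\phi^n$ for integers $n\geq0$ and $t\in[0,1]$. Homotope $\alpha$ to $x\mapsto H_{\tau(x)}(\alpha x)$, compress, and apply $r$. This defines $\beta$, and the claim about tracks is clear. If $\alpha x\in Y$, then $\phi^{\lfloor\tau(x)\rfloor}\alpha x\in Y$. From this point we reach $\beta x$ by part of one track of $\phi$, a compression track and a track of $r$. Their sizes are bounded independently of $\alpha$, $\tau$ and $x$, so (F1) applies.
\end{proof}

The next lemma is our form of the push towards the origin used in \cite{bieren} and \cite{fgs}.

\begin{lemma}\label{euclid}
Assume $\Sigma_V=V^*-\{0\}$. Then there are $R_0\geq0$ and an admissible $\psi$ with
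\begin{equation}\label{contract}
|f(\psi x)|\leq\max\{|f(x)|-1,R_0\}\quad\mbox{for all }x\in Y.
\end{equation}
Moreover $A'$ is absorbing.
\end{lemma}

\begin{proof}
By taking powers and using compactness, we find an open cover $U_1,\ldots,U_m$ of the unit sphere of $V$ and admissible $\phi_1,\ldots,\phi_m$ with
\[
\langle u,f(\phi_jx)-f(x)\rangle\leq-1\quad\mbox{for }u\in U_j,\ x\in Y.
\]
Let $C$ be a constant as in Lemma \ref{power} for all $\phi_j$, and fix an integer $n\geq mC+2$. Choose continuous $\eta_j:V\to[0,1]$ which vanish outside the open cone over $U_j$ and satisfy $\max_j\eta_j=1$ outside the open unit ball. Let $\alpha_0$ be the identity, and obtain $\alpha_j$ by applying Lemma \ref{power} to $\phi_j$, $\alpha_{j-1}$ and $\tau_j=n\,\eta_j\circ f$. Each $\alpha_j$ is admissible because $\tau_j$ is bounded. Put $\psi=\alpha_m$, and let $M\geq1$ bound $|f\psi-f|$ on $Y$.

Let $x\in Y$ with $|f(x)|\geq M^2$, and put $u=f(x)/|f(x)|$. If $\tau_j(x)>0$ then $u\in U_j$, so for all $j$
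\[
\langle u,f(\alpha_jx)-f(\alpha_{j-1}x)\rangle\leq C-\lfloor\tau_j(x)\rfloor.
\]
Some $\tau_j(x)$ equals $n$, hence $\langle u,f(\psi x)-f(x)\rangle\leq-2$. It follows that
\[
|f(\psi x)|^2\leq|f(x)|^2-4|f(x)|+M^2\leq(|f(x)|-1)^2.
\]
Thus (\ref{contract}) holds with $R_0=M^2+M$.

Now apply Lemma \ref{power} to $\psi$, $\alpha=r$ and $\tau(x)=|f(rx)|+1$. By (\ref{contract}), $f$ is bounded on $\beta(P)\subset Y$, so $\beta(P)$ lies in some $P_{R'}(A')$ by (F3). On $P_D(A')$ the function $\tau$ is bounded by (F1) and (F3). So $\beta$ is bounded near $A'$.
\end{proof}

To find elements of $\Sigma_V$ we use the maps $T_y:Y\to Y$, $T_y(x)=r(yx)$, for $y\in L$. By (F1) and (F2),
\begin{equation}\label{transport}
fT_y-y_*f\quad\mbox{is bounded on }Y.
\end{equation}

\begin{lemma}\label{invariant}
The cone $\Sigma_V$ is invariant under $L$.
\end{lemma}

\begin{proof}
Let $\phi$ show that $\chi\in\Sigma_V$, with infimum $\varepsilon$. The map $\phi_n=T_y\phi^nT_{y^{-1}}=r\circ y(\phi^nr)y^{-1}$ is an admissible deformation. For $x\in Y$ and $x'=T_{y^{-1}}x$, (\ref{transport}) shows that $f(\phi_nx)-f(x)$ differs from $y_*(f(\phi^nx')-f(x'))$ by a vector bounded independently of $x$ and $n$. Hence $\chi y_*^{-1}(f(\phi_nx)-f(x))\geq n\varepsilon-C$ for a constant $C$. Taking $n$ large gives $\chi y_*^{-1}\in\Sigma_V$.
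\end{proof}

Invariance of this kind is used along the lower central series by Church, Ershov and Putman \cite{cherpu}. The next lemma compares the quadratic growth of commutators with a linear error. For a related phenomenon in the dynamics of the Heisenberg group see Prusik \cite{prusik}.

\begin{lemma}\label{heis}
Let $u,w\in L$ fix $\chi\in V^*$. If $[u,w]\in A$ and $\chi([u,w])\neq0$, then $\chi\in\Sigma_V$.
\end{lemma}

\begin{proof}
Exchanging $u$ and $w$ if necessary, we have $\chi([u,w])=-\varepsilon<0$. The group $A/\ker\chi$ is central in $\langle u,w,A\rangle/\ker\chi$. So $a=[u^n,w^n]$ lies in $A$, and $\chi(a)=-n^2\varepsilon$. Write $a=y_1\cdots y_{4n}$ with $y_j\in\{u^{\pm1},w^{\pm1}\}$, and put $z_j=y_j\cdots y_{4n}$. Then
\[
\phi=a^{-1}T_{y_1}\cdots T_{y_{4n}}=(z_1^{-1}rz_1)\cdots(z_{4n}^{-1}rz_{4n}).
\]
The right-hand side is a deformation bounded near $A$. The middle expression maps $Y$ to itself, as $Y$ is $A$-invariant. So $\phi$ is admissible. By (\ref{transport}) each $T_{y_j}$ changes $\chi f$ by at most a constant $C$ independent of $n$. Therefore $\chi(f(\phi x)-f(x))\geq n^2\varepsilon-4nC$ on $Y$, which is positive for large $n$.
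\end{proof}

The forms which are not closed enter only in the following lemma.

\begin{lemma}\label{affine}
Let $i=1$ and $0\neq\chi\in V^*$. Assume $\chi y_*=\lambda(y)\chi$ for all $y\in L$, where $\lambda:L\to\R_+$ is a non-trivial homomorphism. Then $\chi\in\Sigma_V$.
\end{lemma}

\begin{proof}
Choose $t\in L$ with $\lambda(t)\neq1$ and put $\xi(g)=\chi([t,g])/(\lambda(t)-1)$. The identity $[t,gg']=[t,g]\,g[t,g']g^{-1}$ shows that $\xi$ satisfies (\ref{cocycle}), and $\xi|_A=\chi$. We get an action $g\cdot c=\lambda(g)c+\xi(g)$ on $\R$. For $x\in Z$ abbreviate $\xi(h(x))$ and $\lambda(h(x))$ to $\xi(x)$ and $\lambda(x)$. Note that $\xi-\chi f$ is bounded on each $Z_D(A)$, and that $\lambda\geq\lambda_0$ on $Y$ for some $\lambda_0>0$.

We first increase $\xi$ by a large amount, which takes us away from $Y$. Then we return to $Y$ through a region where $\lambda$ is small, so that little of the gain is lost.

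\emph{Step 1.} For $c,c'\in\R$ write $c\to c'$ if some bounded deformation $\phi$ has $\delta_\phi(x)\cdot c\geq c'$ for all $x$. This relation is transitive by (\ref{displ}), since $L$ acts by increasing maps. For each $c$ the function $g\mapsto g\cdot c-c$ satisfies (\ref{cocycle}) and restricts to $\chi$ on $A$. So it is $\xi_\omega$ for some $\omega\in S(L)$, and by assumption there are a bounded $\phi$ and $\varepsilon>0$ with $\delta_\phi(x)\cdot c\geq c+\varepsilon$. The displacements of $\phi$ lie in a compact set, so any two points sufficiently close to $c$ are related. As $\R$ is connected, any two points are related.

In particular $-N\to N$ for any $N>0$. Let $\phi$ realize this. For $x\in Y$ and $x_0=\phi x$ we get $h(x_0)\cdot(-N)\geq h(x)\cdot N$, hence
\begin{equation}\label{gain}
\xi(x_0)-\xi(x)\geq N(\lambda_0+\lambda(x_0)).
\end{equation}

\emph{Step 2.} Let $p:Z\to L/A_1$ be induced by $h$. Choose an inner product on $L/A_1$ such that $\log\lambda(z)=\langle w,p(z)\rangle$ for a unit vector $w$. For $i=0$ the hypothesis of Lemma \ref{euclid} holds, because all closed forms lie in $\Sigma^k(Z,h)$. So there is a bounded deformation $\psi$ with $|p(\psi z)|\leq\max\{|p(z)|-1,R_0\}$ for all $z\in P$. Let $s\in L$ project to $-w$ and put $\psi_j=s^j\psi s^{-j}$. For all $j$ and $z\in P$ we have
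\begin{eqnarray}
|p(\psi_jz)+jw|&\leq&\max\{|p(z)+jw|-1,R_0\},\label{toward}\\
|\xi(\psi_jz)-\xi(z)|&\leq&C\lambda(z),\label{cost}
\end{eqnarray}
where $C$ bounds $|\xi|$ on the displacements of $\psi$. The constants $R_0$ and $C$ do not depend on $N$.

The set $p(\phi(Y))$ is bounded. So we can choose $n$, depending on $N$, such that $2ne^{R_0-n}\leq1$ and
\[
|p(x_0)+nw|\leq n+\log\lambda(x_0)+1\leq2n\quad\mbox{for all }x\in Y.
\]
Put $x_j=\psi_n^jx_0$. From (\ref{toward}) and $\log\lambda(x_j)+n\leq|p(x_j)+nw|$ we get $\lambda(x_j)\leq\max\{e^{1-j}\lambda(x_0),e^{R_0-n}\}$. Therefore
\[
\sum_{j=0}^{2n-1}\lambda(x_j)\leq5\lambda(x_0)+1,\qquad|p(x_{2n})+nw|\leq R_0.
\]
Now apply $\psi_{n-1},\ldots,\psi_0$ in turn to $x_{2n}$, and call the result $x'$. By (\ref{toward}) and induction, $\psi_j$ is applied to a point whose image under $p$ is within $R_0$ of $-(j+1)w$. At this point $\lambda\leq e^{R_0-j-1}$. At the end $|p(x')|\leq R_0$. Summing (\ref{cost}) over all $3n$ steps gives
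\begin{equation}\label{loss}
|\xi(x')-\xi(x_0)|\leq C\big(5\lambda(x_0)+1+e^{R_0}\big).
\end{equation}

\emph{Step 3.} The deformation $r\psi_0\cdots\psi_{n-1}\psi_n^{2n}\phi$ is admissible and sends $x$ to $rx'$. The point $x'$ lies in $P_D(A)$ for a $D$ independent of $N$. So (F1), (\ref{gain}) and (\ref{loss}) give
\[
\chi\big(f(rx')-f(x)\big)\geq N\lambda_0+(N-5C)\lambda(x_0)-C'
\]
with $C'$ independent of $N$ and $x$. For large $N$ this is at least $1$ on all of $Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bounded}, {\rm (1) $\Longrightarrow$ (2)}]
By Lemma \ref{euclid}, the induction step is complete once $\Sigma_V=V^*-\{0\}$. For $i=0$ this is the assumption on closed forms.

Let $i=1$, and suppose that the set $E$ of rays in $V^*$ not contained in $\Sigma_V$ is non-empty. It is compact, and $L$-invariant by Lemma \ref{invariant}. We claim that $E$ contains a fixed point of $L$. The action factors through the vector group $L/A_1$, so it is generated by finitely many commuting flows $e^{tM}$, where each $M$ has real eigenvalues. By the Jordan normal form, every ray converges under $e^{tM}$, as $t\to\infty$, to a ray fixed by this flow. So the first flow has a non-empty compact fixed set in $E$. This set is invariant under the other flows, and repeating the argument proves the claim.

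We thus have $0\neq\chi\notin\Sigma_V$ with $\chi y_*=\lambda(y)\chi$ for a homomorphism $\lambda:L\to\R_+$. By Lemma \ref{affine}, $\lambda$ is trivial. But $A_1$ is generated by commutators, so $\chi([u,w])\neq0$ for some $u,w\in L$. This contradicts Lemma \ref{heis}.

Let $i\geq2$. Then $A_1$ acts trivially on $V$, and $A$ is generated by the commutators $[u,w]$ with $u\in A_1$ and $w\in A_{i-1}\subset A_1$. So Lemma \ref{heis} applies to every $\chi\neq0$.

We conclude that the trivial subgroup is absorbing in $L\times Z$. The restrictions of the corresponding deformation to the copies $\{y^{-1}\}\times Z$ are the required deformations $r_y$ of the original complex.
\end{proof}

\section{Finiteness results for covering spaces}\label{cover}
Let $\oX\to X$ be a regular covering of a finite connected CW-complex with group $Q$, and let $x_0\in\oX$ be a vertex.

\begin{definition}
A \emph{height function} is a continuous map $h:\oX\to L$ to a triangulable group which satisfies (\ref{osc}) and for which $q\mapsto h(qx_0)$ is a quasi-isometry $Q\to L$.
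\end{definition}

Every quasi-isometry $Q\to L$ extends to a height function by induction over the skeleta, since each ball in $L$ contracts inside a concentric ball whose radius does not depend on the centre. By Section \ref{forms}, height functions therefore exist whenever $Q$ is quasi-isometric to a connected Lie group.

We use the following parts of Wall's theorem \cite[Thm.A]{wall}, for a connected CW-complex $W$. If $W$ is dominated by a complex with finite $k$-skeleton, it has finite $k$-type. It has finite $1$-type if and only if $\pi_1(W)$ is finitely generated. If it has finite $k$-type with $k\geq3$, and $K\to W$ is a $(k-1)$-connected map from a finite complex of dimension less than $k$, then $\pi_k(W,K)$ is finitely generated over $\Z\pi_1(W)$.

\begin{theorem}\label{main}
Let $h:\oX\to L$ be a height function and $k\geq1$. Then $\oX$ has finite $k$-type if and only if $\Sigma^k(\oX,h)=S(L)$. For $k\geq\dim X$ both are equivalent to $\oX$ being finitely dominated.
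\end{theorem}

\begin{proof}
By Lemma \ref{approx} we can apply Theorem \ref{bounded} to $(\oX,h)$. The definition of a height function shows that for every $D$ there is a compact $K_D\subset\oX$ such that, for all $q\in Q$,
\begin{equation}\label{proper}
d(h(x),h(qx_0))\leq D\quad\Longrightarrow\quad x\in qK_D.
\end{equation}

Assume that $\oX$ has finite $k$-type. Compose cellular homotopy equivalences to and from a complex with finite $k$-skeleton. This gives a deformation $r$ of $P=\oX^{(k)}$ with image in a compact set. Every $y\in L$ lies within a fixed distance of some $h(qx_0)$, and we put $r_y=qrq^{-1}$. The tracks of $r$ which start in $K_D\cap P$ fill a compact set. So (\ref{osc}) and (\ref{proper}) give condition (2) of Theorem \ref{bounded}, and $\Sigma^k(\oX,h)=S(L)$.

Conversely, assume $\Sigma^k(\oX,h)=S(L)$. By Theorem \ref{bounded} and (\ref{proper}) there is a deformation $r$ with image in a finite connected subcomplex $W\subset P$. We may take $r:P\to W$ cellular, and extend it to a map $\hat r:\oX\to\oX$ homotopic to the identity. The adjunction space $W'=W\cup_r\oX$ is a CW-complex with $k$-skeleton $W$, and $\hat r$ factors through $W'$. So $W'$ dominates $\oX$, and $\oX$ has finite $k$-type by Wall's theorem. If $k\geq\dim X$, then $W'=W$ is finite. A finitely dominated complex has finite $k$-type, again by Wall's theorem.
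\end{proof}

In particular the equality $\Sigma^k(\oX,h)=S(L)$ does not depend on the choice of $L$ and $h$.

Suppose now that we have a homomorphism $Q\to L$ with finite kernel whose image is a cocompact lattice. There is an equivariant map $h:\oX\to L$, and it is a height function. The twisted integral along a path in $X$ can then be defined using any lift, and the criterion takes place on $X$ itself.

\begin{theorem}\label{lattice}
In this situation the following are equivalent.
\begin{enumerate}
\item $\oX$ has finite $k$-type.
\item For every $\omega\in S(L)$ there is a cellular homotopy $X^{(k)}\times[0,1]\to X$, starting at the inclusion, all of whose tracks $\gamma_x$ satisfy $\int_{\gamma_x}\omega>0$.
\end{enumerate}
\end{theorem}

\begin{proof}
(2) $\Longrightarrow$ (1): Lift the homotopies. By compactness of $X^{(k)}$ they show that $\Sigma^k(\oX,h)=S(L)$.

(1) $\Longrightarrow$ (2): The proof of (2) $\Longrightarrow$ (3) in Theorem \ref{bounded} can be carried out equivariantly. Choose the families $\mathcal U_j$ and the functions $\tau_j$ on $X^{(k)}$, using evenly covered sets. Choose $y_U$ for one sheet $U$ over each of these sets, use $qr_{y_U}q^{-1}$ on $qU$, and compress equivariantly. For each $s\in L$ we obtain an equivariant deformation $\phi$ with displacements in $sB$.

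With $\mu$ and $\nu$ as in Lemma \ref{approx}, let $\sigma$ be an equivariant simplicial approximation of $\mu\phi\nu$ on a subdivision of the $k$-skeleton of $\oX'$. Then $\nu\sigma\mu$ is cellular and equivariantly homotopic to the inclusion. Its displacements lie in $B'sB'$ for a compact $B'$ independent of $s$. For $s\in\ker\lambda$ we have $\xi(bsb')=\xi(b)+\lambda(b)(\xi(s)+\xi(b'))$, so $\xi>0$ on $B'sB'$ when $\xi(s)$ is large. Project the homotopy to $X$ and make it cellular relative to its ends. This does not change the integrals.
\end{proof}

\begin{corollary}\label{nilp}
If $Q$ is finite-by-nilpotent, then $\oX$ has finite $k$-type if and only if $S(X,\oX)\subset\Sigma^k(X)$.
\end{corollary}

\begin{proof}
By Malcev's theory \cite[Ch.II]{raghun}, the quotient of $Q$ by its finite torsion subgroup is a lattice in a simply connected nilpotent group $L$, and homomorphisms $Q\to\R$ extend uniquely to $L$. By Example \ref{exforms} we get $S(L)=S(X,\oX)$. For a closed form, the condition in Theorem \ref{lattice}(2) is the definition of $\Sigma^k(X)$.
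\end{proof}

\begin{example}
Extend a linear Anosov map of $T^2$ by the identity to $T^2\vee S^1$, and let $X$ be the mapping torus. Collapsing $S^1$ maps $\pi_1(X)$ onto a lattice $Q$ in Sol. The infinite cyclic covering is homotopy finite, so $S(X,\oX)=\{\pm dt\}$ lies in every $\Sigma^k(X)$. But $\oX$ is homotopy equivalent to an infinite wedge of circles. By Theorem \ref{lattice}, this is detected for $k=1$ by a form which is not closed.
\end{example}

\section{Minimality of the set of forms}\label{minimal}

\begin{theorem}\label{sharp}
Let $Q$ be a cocompact lattice in a triangulable group $L$, let $\Omega$ be a proper closed subset of $S(L)$, and let $k\geq\dim L+2$. There is a regular covering $\oX\to X$ of a finite complex with group $Q$, and an equivariant height function $h$, such that $\Omega\subset\Sigma^k(\oX,h)$ but $\oX$ does not have finite $k$-type.
\end{theorem}

We need two lemmas.

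\begin{lemma}\label{separate}
If $\omega\neq\omega'$ in $S(L)$, there is $q\in Q$ with $\xi_\omega(q)>0>\xi_{\omega'}(q)$.
\end{lemma}

\begin{proof}
Let $(\lambda,\xi)$ and $(\lambda',\xi')$ belong to the two forms. Choose a compact $B$ such that every $gB$ meets $Q$.

Suppose that both forms are closed, or that neither is closed and $\xi|_{A_1}$, $\xi'|_{A_1}$ are not positively proportional. Then there is $s\in\ker\lambda\cap\ker\lambda'$ with $\xi(s)>0>\xi'(s)$, and we take $q\in s^nB$ for large $n$. Suppose that just one form is closed, say $\omega$; the other case is symmetric. Choose $g$ with $\xi>0$ on $gB$, then $a\in A_1$ with $\xi'<0$ on $agB$, and take $q\in agB$.

In the remaining case we can assume $\xi|_{A_1}=\xi'|_{A_1}\neq0$. Then $\lambda=\lambda'\neq1$, and $\eta=\xi-\xi'$ is a solution of (\ref{cocycle}) on the abelian group $L/A_1$. The equation $\eta(gg')=\eta(g'g)$ gives $\eta=c(\lambda-1)$, with $c\neq0$. Choose $q_0\in Q$ with $\eta(q_0)>0$. The subgroup $\xi(Q\cap\ker\lambda)$ of $\R$ is non-zero. Otherwise $Q$ would act on $\R$ through an abelian group, and $\xi$ would be a multiple of $\lambda-1$ on $Q$. That is impossible, since for $a\in A_1$ the values of $\lambda$ on $aB$ are uniformly bounded while those of $\xi$ tend to infinity with $\xi(a)$. The subgroup is also invariant under multiplication by $\lambda(q_0)^{\pm1}$, so it is dense. Hence there is $q\in(Q\cap\ker\lambda)q_0$ with $0<\xi(q)<\eta(q_0)=\eta(q)$, as required.
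\end{proof}

\begin{lemma}\label{matrix}
Let $M$ be a $\Z Q$-module, for any group $Q$, and let $\Lambda$ be a finitely generated unital ring of endomorphisms of $M$. Then a free group $F$ of finite rank acts on $M\oplus M$, commuting with $Q$, such that the image of $\Z F$ is the matrix ring $M_2(\Lambda)$.
\end{lemma}

\begin{proof}
Use the upper and lower elementary matrices whose off-diagonal entry is $1$ or a generator of $\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Fix $\omega'\in S(L)-\Omega$ and put $\xi'=\xi_{\omega'}$. For fixed $q$ the condition $\xi_\omega(q)>0$ is open in $S(L)$. Indeed, on the sphere belonging to a given $\theta$ the primitive of $\lambda\omega$ is linear in $\omega$, and it has the same sign as $\xi_\omega$ also at the closed forms $\pm\theta$. By Lemma \ref{separate} and compactness there are $q_1,\ldots,q_m\in Q$ with $\xi'(q_j)<0$, such that every $\omega\in\Omega$ has $\xi_\omega(q_j)>0$ for some $j$.

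Let $M=\Z Q$, and let $\Lambda$ be generated by the right multiplications $e_j$ by $q_j^{-1}$. These increase $\xi'$ by (\ref{cocycle}). As $Q$ is cocompact, $\xi'$ is not bounded below on $Q$. So $M$ is not finitely generated over $\Lambda$. Take $F$ as in Lemma \ref{matrix}, and let $z_j\in\Z F$ act as the scalar matrix $e_j$. Then $M\oplus M$ is not finitely generated over $\Z F$. It is generated over $\Z[Q\times F]$ by $(1,0)$, and $q_jz_j(1,0)=(1,0)$.

Let $\Gamma$ be a wedge of circles with fundamental group $F$. The space $X_0=(Q\backslash L)\times\Gamma$ is a finite aspherical complex of dimension less than $k$. We take its base vertex over $1\in L$. Obtain $X$ from $X_0\vee S^k$ by attaching $(k+1)$-cells along the classes $(1-q_jz_j)[S^k]$. Then $\pi_k(X)$ maps onto $M\oplus M$. The covering $\oX$ with group $Q$ has fundamental group $F$, and $\Gamma\to\oX$ is $(k-1)$-connected with $\pi_k(\oX,\Gamma)\cong\pi_k(X)$. By Wall's theorem $\oX$ does not have finite $k$-type.

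Choose an equivariant $h$ which is the projection on $L\times\Gamma$ and is constant on each lift of $S^k$. Fix $j$. Right translation of $Q\backslash L$ along a path from $1$ to $q_j$ is a homotopy of $X_0$ which carries the base point around the loop $q_j$. Since $[S^k]=q_jz_j[S^k]$ in $\pi_k(X)$, it extends to a homotopy of $X^{(k)}=X_0\vee S^k$ in $X$ which ends on $S^k$ with a map into $\Gamma\vee S^k$ representing $z_j[S^k]$. Its lift is a bounded deformation all of whose displacements equal $q_j$. Hence $\Omega\subset\Sigma^k(\oX,h)$.
\end{proof}

\section{The range of deck groups}\label{groups}

\begin{lemma}\label{elem}
Let $Q$ be an elementary amenable group in which every normal subgroup $J$ with $Q/J$ virtually polycyclic is finitely generated. Then $Q$ is virtually polycyclic.
\end{lemma}

\begin{proof}
By \cite[\S3]{klm} the elementary amenable groups are the union of the following subgroup-closed classes. The class $\mathfrak X_0$ is trivial, $\mathfrak X_{\alpha+1}$ consists of the (locally $\mathfrak X_\alpha$)-by-(finitely generated virtually abelian) groups, and one takes unions at limit ordinals. Choose $J$ as in the statement, lying in $\mathfrak X_\alpha$ with $\alpha$ least possible. If $\alpha\neq0$, then $\alpha$ is a successor. As $J$ is finitely generated, it has a characteristic subgroup $J_0$ of finite index such that $J_1=[J_0,J_0]$ is locally in $\mathfrak X_{\alpha-1}$. Now $Q/J_1$ is virtually polycyclic, so $J_1$ is finitely generated and lies in $\mathfrak X_{\alpha-1}$. This is a contradiction, so $J$ is trivial.
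\end{proof}

The next proposition shows that for the remaining finitely presented elementary amenable groups, finite type does not even imply movability for the forms which come from virtually polycyclic quotients.

\begin{proposition}\label{range}
Let $X$ be a finite connected CW-complex such that $Q=\pi_1(X)$ is elementary amenable but not virtually polycyclic. Then the universal covering $\tilde X$ has finite $1$-type, but there is a virtually polycyclic covering $\tilde X/J$ of $X$ with a height function whose pullback $h:\tilde X\to L$ has $\Sigma^1(\tilde X,h)\neq S(L)$.
\end{proposition}

\begin{proof}
The space $\tilde X$ is simply connected, so it has finite $1$-type. By Lemma \ref{elem} we can choose $J$ not finitely generated. Suppose $\Sigma^1(\tilde X,h)=S(L)$, and take $r_1$ from Theorem \ref{bounded}(2), which applies by Lemma \ref{approx}. For $g\in J$ join a vertex $x_0$ to $gx_0$ as follows: use the track of $x_0$, then the image under $r_1$ of an edge path from $x_0$ to $gx_0$, then the reversed track of $gx_0$. On these paths $h$ is uniformly bounded. So they project into one finite subcomplex of $\tilde X/J$, and $J$ is finitely generated. This is a contradiction.
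\end{proof}

We finish with a converse to Corollary \ref{nilp}. By the Tits alternative it covers all finitely presented linear groups.

\begin{theorem}\label{untwisted}
Let $Q$ be a finitely presented group which is elementary amenable or non-amenable. The following are equivalent.
\begin{enumerate}
\item $Q$ is finite-by-nilpotent.
\item For all $k\geq1$ and all regular coverings $\oX\to X$ of finite connected CW-complexes with group $Q$, the space $\oX$ has finite $k$-type if and only if $S(X,\oX)\subset\Sigma^k(X)$.
\item The statement in (2) holds for $k=1$.
\end{enumerate}
\end{theorem}

\begin{proof}
In view of Corollary \ref{nilp} we only need (3) $\Longrightarrow$ (1). Let $Q\to\Z^n$ be the largest free abelian quotient and $Q_1$ its kernel.

\emph{Step 1: if $\pi:G\to Q$ is onto and $\pi^{-1}(Q_1)$ is finitely generated, then so is $\ker\pi$.} For finitely presented $G$ this follows from (3) and the abelian case of Corollary \ref{nilp}, as $S(X,\oX)=S(X,\oX/Q_1)$. In general take finitely many generators $g_j$ of $\pi^{-1}(Q_1)$ and lifts $t_1,\ldots,t_n$ of a basis of $\Z^n$. Keep only finitely many relations of $G$, which express each $t_i^{\pm1}g_jt_i^{\mp1}$ and each $[t_i,t_l]$ as a word in the $g_j$. They define a finitely presented group mapping onto $G$, in which the $g_j$ generate the preimage of $Q_1$. The kernel of its map to $Q$ is then finitely generated, and it maps onto $\ker\pi$.

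Applying Step 1 to $G=M\rtimes(Q\times F)$ gives the first of the following statements. The second is the case $M=\Z[Q/H]$, $F=1$.
\begin{enumerate}
\item[(a)] Let $F$ be free of finite rank. A $\Z[Q\times F]$-module $M$ which is finitely generated over $\Z[Q_1\times F]$ is finitely generated over $\Z F$.
\item[(b)] A subgroup $H\leq Q$ whose image in $\Z^n$ has finite index has finite index in $Q$.
\end{enumerate}

\emph{Step 2: $Q$ is amenable.} Otherwise $Q_1$ is non-amenable. Let $T$ be a finite symmetric generating set of $Q$. By F\o lner's criterion, applied in each coset, there is a finite $\Psi\subset Q_1$ with $|\Psi U|\geq2|T||U|$ for all finite $U\subset Q$. For a finite $B\subset Q$ define an increasing sequence by $W_0=B$ and
\[
W_{j+1}=B\cup\{y\in Q\,|\,\Psi ty\subset W_j\mbox{ for some }t\in T\}.
\]
Then $|W_{j+1}|\leq|B|+|W_j|/2$, so the union of the $W_j$ is finite. Its complement $Y_B$ is non-empty and disjoint from $B$. For $y\in Y_B$ and $t\in T$ we can choose $p(t,y)\in\Psi$ with $p(t,y)ty\in Y_B$.

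Let $E=\bigoplus_B\Z[Y_B]$, and let $\iota:E\to\Z Q$ be given by the inclusions. For $t\in T$ and $p\in\Psi$ define an endomorphism $e_{t,p}$ of $E$ which preserves each summand: it sends $y$ to $pty$ if $p=p(t,y)$, and to $0$ otherwise. Then
\begin{equation}\label{relation}
t\iota=\sum_{p\in\Psi}p^{-1}\iota e_{t,p}.
\end{equation}
Let $M\subset\Hom(E,\Z Q)$ be the smallest $\Z Q$-submodule which contains $\iota$ and is closed under precomposition with the $e_{t,p}$. Let $\Lambda$ be the unital ring generated by these precompositions. By (\ref{relation}) and the normality of $Q_1$, the element $\iota$ generates $M$ under $Q_1$ and $\Lambda$. By Lemma \ref{matrix} and (a), $M$ is then generated over $\Lambda$ by the $q\iota$ with $q$ in a finite set $D$. So every element of $M$ maps $\Z[Y_B]$ into $\Z[DY_B]$. Applying this to all $q\iota$ with $q\in Q$ gives $DY_B=Q$ for every $B$. For $B=D^{-1}$ this is false, since $1\notin DY_B$.

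\emph{Step 3: if $J\leq Q_1$ is normal in $Q$ and $\Gamma=Q/J$ is virtually polycyclic, then $\Gamma$ is finite-by-nilpotent.} By Malcev's theorem \cite[15.1.6]{robins}, $\Gamma$ has a normal subgroup $\Gamma_0$ of finite index with $A=[\Gamma_0,\Gamma_0]$ nilpotent, and we can take $\Gamma_0$ torsion-free. Suppose that some $t\in\Gamma_0$ is not unipotent on $H_1(A;\Q)$. As $\Gamma_0$ acts through an abelian group, there is a non-zero quotient module $V$ on which $t-1$ is invertible. Let $\bar A\subset V$ be the image of $A$. The cocycle $g\mapsto\overline{[t,g]}$ defines an affine action of $\Gamma_0$ on $\bar A$, in which $A$ acts by the translations in $(t-1)\bar A$. So $A$ has finitely many orbits, all infinite. The stabilizer $H$ of $0$ thus has infinite index while $AH$ has finite index. This contradicts (b).

Hence $\Gamma_0$ acts unipotently on $H_1(A;\Q)$, and so on the free abelian factors of the rational lower central series of $A$. Thus $\Gamma_0$ is nilpotent. By (b), some $n$ elements generate a subgroup of finite index in $\Gamma_0$. So $H_1(\Gamma_0;\Q)\to\Q^n$ is an isomorphism, and $\Gamma$ acts trivially on the factors of the rational lower central series of $\Gamma_0$. Therefore $\Gamma_0$ lies in a finite term of the upper central series of $\Gamma$. By Baer's theorem \cite[14.5.1]{robins}, a group in which such a term has finite index is finite-by-nilpotent.

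\emph{Step 4.} By Step 2, $Q$ is elementary amenable. Let $X$ be a finite complex with $\pi_1(X)=Q$. Applying (3) to its universal covering shows that $\Sigma^1(X)$ contains every non-zero class. If $Q/J$ is virtually polycyclic, then $Q/(J\cap Q_1)$ is finite-by-nilpotent by Step 3. So $J\cap Q_1$ is finitely generated by Corollary \ref{nilp}, and hence so is $J$. By Lemma \ref{elem}, $Q$ is virtually polycyclic. Step 3 with $J=1$ now gives (1).
\end{proof}

\end{document}
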